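# Integrable Deformations with General Twist Function from Twistor Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holomorphic Chern-Simons theory on twistor space descends to two dimensions either through 4d Chern-Simons theory or through a 4d field theory with a Lax pair. For deformed sigma models this diamond is known in particular cases, beginning with the λ-deformation. We construct it for every translation-invariant meromorphic 3-form and every non-degenerate linear boundary condition. This lifts to twistor space all the relativistic integrable $\mathcal E$-models obtained from 4d Chern-Simons theory on the sphere.

We then show that local solutions of the 4d theory are described by two independent flat currents, only one of which enters the Lax pair. For the λ-deformation they are arbitrary anti-self-dual connections for two flat metrics. For boost-invariant boundary conditions we give a necessary and sufficient condition for the second current to be removable by a symmetry. When the condition fails, that current can be chaotic, although the equations of motion remain equivalent to a Lax equation.

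## 1 Introduction

Many integrable field theories in two dimensions [IFT₂] are governed by a rational twist function $\varphi(\zeta)$. Examples are the Yang-Baxter and bi-Yang-Baxter models [2], the λ-model [3], and their coupled versions [4,5]. They arise from 4d Chern-Simons theory [CS₄] with $\omega=\varphi\,d\zeta$ [6,7],

$$S_{\mathrm{CS}_4}=\frac1{2\pi i}\int_{\Sigma\times\mathbb{CP}^1}\omega\wedge\mathrm{Tr}\Big(\hat A\wedge d\hat A+\tfrac23\hat A\wedge\hat A\wedge\hat A\Big).\tag{1.1}$$

This step is understood for arbitrary $\omega$. If the boundary condition at the poles is a Lagrangian subalgebra of the defect algebra, the outcome is an integrable $\mathcal E$-model [8,9,10].

Following a proposal of Costello, Bittleston and Skinner [11] obtained CS₄ from holomorphic Chern-Simons theory [hCS₆] on twistor space (see also [12]),

$$S_{\mathrm{hCS}_6}=\frac1{2\pi i}\int_{\mathbb{PT}}\Omega\wedge\mathrm{Tr}\Big(\mathcal A\wedge\bar\partial\mathcal A+\tfrac23\mathcal A\wedge\mathcal A\wedge\mathcal A\Big).\tag{1.2}$$

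Integrating first over $\mathbb{CP}^1$ gives instead a 4d theory with a Lax pair [IFT₄]. The four theories form a diamond

$$\begin{array}{ccccc}&&\mathbf{hCS}_6&&\\&\swarrow&&\searrow&\\\mathbf{CS}_4&&&&\mathbf{IFT}_4\\&\searrow&&\swarrow&\\&&\mathbf{IFT}_2&&\end{array}$$

Arrows pointing left are symmetry reductions and arrows pointing right are localisations.

The upper half of the diamond has been built one model at a time. Dirichlet and trigonometric conditions appear in [11], including coupled models for which $\Omega$ has zeroes. Difficulties with other deformations were reported in [13]. Cole, Cullinan, Hoare, Liniado and Thompson [1] completed the diamond of the λ-model, using a nowhere vanishing $\Omega$ with two simple poles and one double pole. Ashwinkumar and Pal [14] obtained the Yang-Baxter model from the same $\Omega$. Gaugings and dualisations are treated in [15,16], and Hamiltonian structures in [17].

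The authors of [1] asked for an extension to other deformations and to $\Omega$ with zeroes. They also raised three questions about their own model. Does every anti-self-dual Yang-Mills [ASDYM] connection arise from it, so that solutions correspond one-to-one? Does its second Lax pair come from an ASDYM connection? How much integrability does a Lax connection provide when the boundary condition is not an isotropic subalgebra?

Our results are the following.

1. **The general diamond.** For every translation-invariant $\Omega$, with poles and zeroes of any order, and every non-degenerate linear boundary condition, we find the IFT₄ in closed form. Its field equations are equivalent to a Lax equation, and the diamond commutes. Every non-degenerate CS₄ on the sphere with linear boundary conditions, whose disorder defects are chiral or antichiral with both kinds present, occurs in such a diamond.

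2. **The general local solution.** Solutions of the IFT₄ correspond bijectively to triples: a solution of the Lax equation, an independent flat current valued in the boundary condition, and a function of two variables. The theory of [1] describes two arbitrary ASDYM connections, for two metrics. Thus every ASDYM connection arises, the correspondence is not one-to-one, and the second Lax pair is that of the second metric.

3. **When the Lax pair sees everything.** For boost-invariant boundary conditions, the second current can always be removed by a residual symmetry if and only if the cubic condition (3.13) holds. For a Lagrangian subalgebra at simple poles, this says that the subalgebra is solvable.

4. **When it does not.** Every polynomial flow on a sphere occurs in the closed-string dynamics of one of our IFT₂'s, with compact Riemannian target, at a fixed value of the Lax connection. This includes chaotic flows.

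The defect algebra and the projector form of the action are adapted from [8,9,10]. Solving a theory by factorising in a double is an idea from Poisson-Lie duality [18]. A two-dimensional precursor of result 2 is the canonical equivalence between the doubly λ-deformed model and two λ-models [19]. Result 4 uses an embedding of flows into quadratic equations due to Tao [20] and Torres de Lizaur [21]. Our analysis is classical throughout.

## 2 Holomorphic 6-Dimensional Chern-Simons Theory

Let $G$ be a connected complex simple matrix group with Lie algebra $\mathfrak g$, and let $\mathrm{Tr}$ be a non-zero multiple of the trace. Complexified space-time has coordinates $x^A,y^A$, with $A=1,2$, and metric $ds^2=dx^1dy^2-dx^2dy^1$. On $\mathbb{PT}\cong\mathbb E^4\times\mathbb{CP}^1$ the holomorphic coordinates are $\zeta$ and $v^A=x^A+\zeta y^A$. The $(0,1)$ vector fields are spanned by

$$\partial_0=\frac{\partial}{\partial\bar\zeta},\qquad X_A=\zeta\frac{\partial}{\partial x^A}-\frac{\partial}{\partial y^A}.$$

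The index $A$ is never summed implicitly. For a pair $Y=(Y_1,Y_2)$ we write

$$F[Y]=X_1Y_2-X_2Y_1+[Y_1,Y_2],$$

and call $Y$ *flat* if $F[Y]=0$.

Choose $\zeta$ so that $\infty$ is neither a pole nor a zero of $\Omega$. The general translation-invariant meromorphic $(3,0)$-form is then

$$\Omega=\Phi\,d\zeta\wedge dv^1\wedge dv^2,\qquad \Phi=\frac{P_1P_2}{Q},\qquad\deg Q=N,\quad\deg P_1+\deg P_2=N-4,\tag{2.1}$$

where $Q(\zeta)$ is coprime to $P_1(\zeta)P_2(\zeta)$. The factorisation of the numerator is part of the data and fixes the disorder defects: we require $\mathcal A_0$ and $P_A\mathcal A_A$ to be smooth. Here $\mathcal A_0$ and $\mathcal A_A$ are the contractions of $\mathcal A$ with $\partial_0$ and $X_A$. Smoothness at infinity implies $\mathcal A_A=O(\zeta)$.

In components the action is

$$S_{\mathrm{hCS}_6}=\frac1{2\pi i}\int\mathrm{vol}_4\int\Phi\,d\zeta\wedge d\bar\zeta\;\mathrm{Tr}\big(2\mathcal A_0F[\mathcal A]+\mathcal A_2\partial_0\mathcal A_1-\mathcal A_1\partial_0\mathcal A_2\big),\tag{2.2}$$

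with a principal value at the poles (appendix A). Variations have compact support in space-time, and we identify actions whose variations agree.

### 2.1 Boundary Conditions and the Defect Algebra

Define the ring $R$, the defect algebra $\mathfrak d$ and the defect group $D$ by

$$R=\mathbb C[\zeta]/(Q),\qquad\mathfrak d=\mathfrak g\otimes R,\qquad D=G(R).$$

A function $f$ that is smooth near the poles determines an element $\operatorname{jet}f\in R$. This is its holomorphic Taylor expansion at each pole, truncated at the order of that pole. The operators $X_A$ act on $R$-valued fields, with $\zeta$ acting by multiplication. They are commuting derivations and they commute with $\operatorname{jet}$.

The formulae

$$\langle\xi,\xi'\rangle=\sum_{Q=0}\operatorname{Res}\,\Phi\,\mathrm{Tr}(\xi\xi')\,d\zeta,\qquad\varpi(Y,Y')=\langle Y_1,Y_2'\rangle-\langle Y_2,Y_1'\rangle\tag{2.3}$$

define a non-degenerate invariant form on $\mathfrak d$ and a symplectic form on $\mathfrak d\oplus\mathfrak d$. Let $C=(\operatorname{jet}\mathcal A_1,\operatorname{jet}\mathcal A_2)$ and $F_{0A}=\partial_0\mathcal A_A-X_A\mathcal A_0+[\mathcal A_0,\mathcal A_A]$. Varying (2.2) and using the residue formula (A.1) gives

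$$\delta S_{\mathrm{hCS}_6}=\frac1{\pi i}\int\mathrm{vol}_4\int\Phi\,d\zeta\wedge d\bar\zeta\;\mathrm{Tr}\big(\delta\mathcal A_0F[\mathcal A]+\delta\mathcal A_2F_{01}-\delta\mathcal A_1F_{02}\big)-\int\mathrm{vol}_4\,\varpi(C,\delta C).\tag{2.4}$$

The maximal linear conditions on $C$, with constant coefficients, that remove the last term are therefore

$$C\in\mathbb L,\qquad\mathbb L\subset\mathfrak d\oplus\mathfrak d\ \text{ a Lagrangian subspace}.\tag{2.5}$$

We allow any such $\mathbb L$. No compatibility with the Lie bracket is assumed.

The form $\Omega$ supplies a second Lagrangian subspace,

$$\mathbb B=\mathbb B_1\oplus\mathbb B_2,\qquad\mathbb B_A=\mathfrak g\otimes\{f(\zeta)/P_A:\ f\text{ a polynomial},\ \deg f\le\deg P_A+1\}.\tag{2.6}$$

The numerators have degree less than $N$, so $\operatorname{jet}$ embeds $\mathbb B$ in $\mathfrak d\oplus\mathfrak d$. Its dimension is $N\dim\mathfrak g=\dim\mathfrak d$. For $B_A\in\mathbb B_A$, the function $\Phi\,\mathrm{Tr}(B_1B_2)$ is a polynomial of degree at most $N-2$ divided by $Q$. Its residues sum to zero, so $\mathbb B$ is indeed Lagrangian.

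We call $h\in D$ *regular* if $\mathbb B\cap\mathrm{Ad}_h\mathbb L=0$, and we call $\mathbb L$ *non-degenerate* if a regular element exists. The regular elements then form a dense open set $D_{\rm reg}$. We assume non-degeneracy from now on. As in CS₄, it is the condition under which the boundary condition determines the Lax pair.

### 2.2 Residual Symmetries and Edge Modes

As usual, we work in the sector where the bundle is holomorphically trivial on each twistor line. We can then write

$$\mathcal A_0=\hat h^{-1}\partial_0\hat h,\qquad\mathcal A_A=\hat h^{-1}B_A\hat h+\hat h^{-1}X_A\hat h.\tag{2.7}$$

The edge mode is the $D$-valued field $h=\operatorname{jet}\hat h$. The redundancy of (2.7) gives a gauge symmetry $h\mapsto\ell h$, where $\ell$ is $G$-valued and independent of $\zeta$.

Gauge transformations of $\mathcal A$ act by $h\mapsto hr$ and leave $B$ unchanged. They preserve (2.5) precisely when

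$$\mathrm{Ad}_r\mathbb L=\mathbb L,\qquad r^{-1}Xr\in\mathbb L,\tag{2.8}$$

where $X=(X_1,X_2)$. We call such $r$ *residual symmetries*.

For example, suppose $\mathcal A_A(\beta)=0$ is imposed at a double pole $\beta$. Then $r=\exp((\zeta-\beta)\phi)$ in that factor of $D$ obeys (2.8) for any $\mathfrak g$-valued field $\phi$. Together with $\ell$, this lets us set the $\beta$-component of $h$ to the identity.

## 3 Localisation of hCS₆ to IFT₄

> We begin with the upper right edge of the diamond, and then analyse the theory that it produces.

The equations of motion of $\mathcal A_A$ are $F_{0A}=0$, which by (2.7) read $\partial_0B_A=0$. Given the allowed poles and growth, they say that $B\in\mathbb B$. With $J_A=X_Ah\,h^{-1}$, the boundary condition becomes

$$B+J=\mathrm{Ad}_hC\in\mathrm{Ad}_h\mathbb L.\tag{3.1}$$

For regular $h$, let $\Pi_h$ be the projector onto $\mathbb B$ with kernel $\mathrm{Ad}_h\mathbb L$. The unique solution of (3.1) is

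$$B=-\Pi_hJ.\tag{3.2}$$

We claim that substituting this into (2.2) gives

$$\boxed{\;S_{\mathrm{IFT}_4}[h]=\int\mathrm{vol}_4\Big(\varpi(J,\Pi_hJ)-\int_0^1d\rho\,\langle J_\rho,[J_1,J_2]\rangle\Big)\;}\tag{3.3}$$

In the Wess-Zumino term, $h$ is extended from the identity at $\rho=0$ to its physical value at $\rho=1$, and $J_\rho=\partial_\rho h\,h^{-1}$. To prove the claim we compare variations. Set $\eta=\delta h\,h^{-1}$.

**Variation of the 6d action.** Once $F_{0A}=0$ and (2.5) hold, only the first term of (2.4) remains. We have $\delta\mathcal A_0=\hat h^{-1}\partial_0(\delta\hat h\,\hat h^{-1})\hat h$ and $F[\mathcal A]=\hat h^{-1}F[B]\hat h$. Since $F[B]$ is meromorphic, (A.1) gives

$$\delta S_{\mathrm{hCS}_6}=2\int\mathrm{vol}_4\,\langle\eta,F[B]\rangle.\tag{3.4}$$

**Variation of the 4d action.** The first term of (3.3) is $-\varpi(J,B)$. Put $\Gamma=B+J$. Both $B$ and $\delta B$ lie in $\mathbb B$, while both $\Gamma$ and $\delta\Gamma-[\eta,\Gamma]$ lie in $\mathrm{Ad}_h\mathbb L$. Isotropy of these subspaces gives

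$$\varpi(J,\delta B)=\varpi(\Gamma,\delta B)=\varpi(\Gamma,[\eta,\Gamma])-\varpi(\Gamma,\delta J).$$

Hence

$$\delta\varpi(J,B)=\varpi(\delta J,2B+J)-2\langle\eta,[\Gamma_1,\Gamma_2]\rangle.$$

Write $\simeq$ for equality up to a space-time total derivative. From $\delta J_A=X_A\eta+[\eta,J_A]$ we have, for any $Y$,

$$\varpi(\delta J,Y)\simeq\big\langle\eta,\;X_2Y_1-X_1Y_2+[J_1,Y_2]+[Y_1,J_2]\big\rangle.$$

Take $Y=2B+J$ and use $X_1J_2-X_2J_1=[J_1,J_2]$. The terms mixing $B$ and $J$ cancel, leaving

$$-\delta\varpi(J,B)\simeq2\langle\eta,F[B]\rangle+\langle\eta,[J_1,J_2]\rangle.\tag{3.5}$$

Finally, closure of the Cartan 3-form, applied to the commuting derivations $\delta,\partial_\rho,X_1,X_2$, gives

$$\delta\langle J_\rho,[J_1,J_2]\rangle\simeq\partial_\rho\langle\eta,[J_1,J_2]\rangle.$$

The Wess-Zumino term thus cancels the last term of (3.5). The variation of (3.3) equals (3.4), as claimed.

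### 3.1 Equations of Motion and Lax Formulation

By (3.4), the field equations say that $F[B]$ vanishes modulo $Q$. But $P_1P_2F[B]$ is a polynomial of degree at most $N-2$, while $Q$ has degree $N$. The field equations are therefore equivalent to the Lax equation

$$[X_1+B_1(\zeta),\,X_2+B_2(\zeta)]=0\quad\text{for all }\zeta.\tag{3.6}$$

If $\Omega$ has no zeroes, $B_A$ is linear in $\zeta$ and (3.6) is the ASDYM equation. In general, $B_A$ has additional poles at the zeroes of $P_A$.

**The λ-type theory.** The model of [1] has

$$\Phi=\frac K{(\zeta-\alpha)(\zeta-\tilde\alpha)(\zeta-\beta)^2},\qquad\mathcal A_A(\beta)=0,\qquad\frac{\mathcal A_A(\alpha)}{\alpha-\beta}=\sigma_A\frac{\mathcal A_A(\tilde\alpha)}{\tilde\alpha-\beta},\tag{3.7}$$

with $\sigma_1=\sigma$ and $\sigma_2=\sigma^{-1}$. We take $\sigma\ne0,1$, so that $h=1$ is regular. Fix the gauge $h=(g,\tilde g,1)$ and define

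$$j_A=\frac{g^{-1}X_A(\alpha)g}{\alpha-\beta},\qquad\tilde\jmath_A=\frac{\tilde g^{-1}X_A(\tilde\alpha)\tilde g}{\tilde\alpha-\beta},\qquad M=\mathrm{Ad}_{\tilde g}^{-1}\mathrm{Ad}_g.$$

Then (3.1) is solved by $B_A=-(\zeta-\beta)\mathrm{Ad}_gb_A$, with $b_A=(1-\sigma_AM)^{-1}(j_A-\sigma_A\tilde\jmath_A)$. The first term of (3.3) becomes

$$\frac K{\tilde\alpha-\alpha}\mathrm{Tr}\big(b_1(j_2-M^{-1}\tilde\jmath_2)-b_2(j_1-M^{-1}\tilde\jmath_1)\big).$$

This is the kinetic term found in [1], up to the normalisation of the volume form.

### 3.2 The General Local Solution

Equation (3.6) constrains $B$, but the dynamical field is $h$. We now determine how much of $h$ is fixed by $B$. In the rest of §3, all fields are germs of holomorphic maps at the origin of $\mathbb C^4$.

We use the following fact, proved in appendix B.

**Integration lemma.** *Let $\mathfrak s\subset\mathfrak d$ be a subalgebra with $\zeta\mathfrak s\subset\mathfrak s$, and let $Y$ be a flat pair valued in $\mathfrak s$. Then $k^{-1}Xk=Y$ has a unique solution in the connected subgroup with Lie algebra $\mathfrak s$, for any prescribed values of $k$ in that subgroup on the plane $y=0$.*

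**Factorisation.** *The map $h\mapsto(B,C,h|_{y=0})$ is a bijection*

$$\{\text{regular solutions of the IFT}_4\}\;\cong\;\{B\in\mathbb B\text{ flat}\}\times\{C\in\mathbb L\text{ flat}\}\times\{\text{germs }\mathbb C^2\to D_{\rm reg}\}.\tag{3.8}$$

By (3.1), $C$ is a gauge transform of $B$ over $R$, so $F[C]=\mathrm{Ad}_h^{-1}F[B]$ in $\mathfrak d$. Both currents of a solution are therefore flat, and the map is well defined.

Now take any triple $(B,C,h_0)$ on the right. The lemma with $\mathfrak s=\mathfrak d$ provides unique fields $a,u,k$ satisfying

$$Xa=-Ba,\qquad Xu=0,\qquad Xk=kC,\qquad(a,u,k)|_{y=0}=(1,h_0,1).$$

For the first equation, apply the lemma to $a^{-1}$. Set

$$h=a\,u\,k.\tag{3.9}$$

Then $h$ is regular near the origin and $Xh=-Bh+hC$, which is (3.1). By uniqueness in (3.2), $B$ and $C$ are the currents of $h$. Since $B$ is flat, $h$ is a solution. This proves surjectivity.

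If $h'$ has the same triple, then $a^{-1}h'k^{-1}$ is annihilated by $X$ and equals $h_0$ on $y=0$. It therefore equals $u$, so $h'=h$. This proves (3.8).

The first factor of (3.8) does not depend on $\mathbb L$. In particular, *if $\Omega$ has no zeroes, every analytic ASDYM connection arises locally from the IFT₄, for every non-degenerate boundary condition.* The third factor is the kind of two-variable freedom familiar from Yang's matrix. The second is a field equation in its own right, which (3.6) does not see.

### 3.3 The Second Anti-Self-Dual Connection

Suppose $\mathbb L$ has a direct summand joining two simple poles,

$$C_A(\alpha)=s_A\,C_A(\tilde\alpha),\qquad s_1s_2\operatorname{Res}_\alpha\Phi=-\operatorname{Res}_{\tilde\alpha}\Phi.\tag{3.10}$$

Introduce coordinates by $x^A=\alpha p^A+\tilde\alpha q^A$ and $y^A=-p^A-q^A$. Then $\partial_{p^A}=X_A(\alpha)$ and $\partial_{q^A}=X_A(\tilde\alpha)$, while $ds^2\propto dp^1dq^2-dp^2dq^1$. For $c_A=C_A(\alpha)$, flatness of $C$ at the two poles reads

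$$\partial_{p^1}c_2-\partial_{p^2}c_1+[c_1,c_2]=0,\qquad s_1\partial_{q^1}c_2-s_2\partial_{q^2}c_1+[c_1,c_2]=0.$$

These two equations are equivalent to

$$[X_1'+c_1,\,X_2'+c_2]=0\ \text{ for all }\varrho,\qquad X_A'=(1-\varrho)\partial_{p^A}+\varrho\,s_A\partial_{q^A}.\tag{3.11}$$

As $\varrho$ varies, $X_1'$ and $X_2'$ span one of the two families of totally null planes of

$$ds'^2=s_1\,dp^1dq^2-s_2\,dp^2dq^1.\tag{3.12}$$

So (3.11) is the ASDYM equation in the metric $ds'^2$ for the connection $\sum_Ac_A(dp^A+s_A^{-1}dq^A)$. Connections of this form are exactly those that vanish on the planes with $\varrho=\infty$. Any ASDYM connection is flat on those planes, so it can be put in this form by a local gauge transformation.

For the model (3.7) we have $s_1/s_2=\sigma^2$. At the double pole, $C=(\zeta-\beta)c'$ and flatness is linear in $c'$. Hence $c'=X(\beta)\phi$, which is removed by the residual symmetry of §2.2. We conclude from (3.8):

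*Up to gauge transformations and functions of two variables, a local solution of the IFT₄ of [1] is an arbitrary pair of ASDYM connections, one for each of the metrics*

$$dp^1dq^2-dp^2dq^1\qquad\text{and}\qquad\sigma\,dp^1dq^2-\sigma^{-1}dp^2dq^1.$$

The two light cones differ unless $\sigma^2=1$. Up to normalisations and a linear change of $\varrho$, (3.11) is the second Lax pair of [1]. Its spectral parameter is a coordinate on the twistor lines of the second metric, which explains why it could not be identified with $\zeta$ there. Likewise, a model with $n$ summands of the form (3.10) carries $n$ ASDYM connections in addition to $B$.

### 3.4 When the Lax Pair Determines the Solution

Call $\mathbb L$ *Lax-complete* if every flat $C\in\mathbb L$ equals $r^{-1}Xr$ for a residual symmetry $r$. By (3.9), this means that $B$ determines $h$ up to residual symmetries and the function $u$ of two variables.

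We consider boundary conditions invariant under the boost that scales $X_1$ and $X_2$ oppositely. They have the form $\mathbb L=\mathfrak l_1\oplus\mathfrak l_2$ with $\mathfrak l_2=\mathfrak l_1^\perp$, and they reduce to relativistic theories in two dimensions.

**Criterion.** *The boundary condition $\mathfrak l_1\oplus\mathfrak l_2$ is Lax-complete if and only if*

$$\mathrm{Tr}\big(\xi\,[\xi_1,\xi_2]\big)=0\ \text{ in }R\qquad\text{for all }\xi_1\in\mathfrak l_1,\ \xi_2\in\mathfrak l_2,\ \xi\in\mathfrak l_1+\mathfrak l_2.\tag{3.13}$$

Note that the trace must vanish before any residue is taken.

To prove this, let $\mathcal N\subset D$ be the stabiliser of $\mathbb L$ and $\mathfrak n$ its Lie algebra. An element $\chi$ lies in $\mathfrak n$ exactly when $\langle[\chi,\mathfrak l_1],\mathfrak l_2\rangle=0$, so $\mathfrak n=[\mathfrak l_1,\mathfrak l_2]^\perp$. Let $\mathfrak s$ be the $R$-module generated by $\mathfrak l_1+\mathfrak l_2$. The residue pairing on $R$ is non-degenerate, so (3.13) is equivalent to $\mathfrak s\subset\mathfrak n$.

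**Sufficiency.** If $\mathfrak s\subset\mathfrak n$, then $[\mathfrak s,\mathfrak l_A]\subset\mathfrak l_A$. Since the bracket is $R$-linear, $\mathfrak s$ is a subalgebra. A flat $C\in\mathbb L$ is valued in $\mathfrak s$, so the integration lemma gives $C=r^{-1}Xr$ with $r$ valued in $\mathcal N$. This $r$ satisfies (2.8).

**Necessity.** Suppose $\mathfrak s\not\subset\mathfrak n$. Exchanging the labels 1 and 2 if necessary, there are $\xi\in\mathfrak l_1$ and a linear functional $\mu$ on $\mathfrak d$ that vanishes on $\mathfrak n$ but not on $R\xi$.

For any $N$ distinct numbers $t$ with $Q(t)\neq0$, the elements $(\zeta-t)^{-1}$ form a basis of $R$. Indeed, a non-trivial combination of them has a non-zero numerator of degree less than $N$. We can therefore choose distinct $t_0,t_1,\dots$ with $\mu_i=\mu\big(\xi/(\zeta-t_i)\big)\ne0$.

For a positive integer $n$ and constants $\kappa_{il}$, set

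$$k=\exp(\phi\,\xi),\qquad\phi=\sum_{0\le i\le l\le n}\kappa_{il}\,\frac{(x^1+t_iy^1)^l}{\zeta-t_i}.$$

Since $X_1(x^1+t_iy^1)=\zeta-t_i$, the function $X_1\phi$ is independent of $\zeta$. Also $X_2\phi=0$. Thus $k^{-1}Xk=((X_1\phi)\xi,0)$ is flat and lies in $\mathbb L$.

If $\mathbb L$ were Lax-complete, we would have $k=ur$ with $Xu=0$ and $r$ valued in $\mathcal N$. Then $k$ and $u$ would define the same map to $D/\mathcal N$. Restrict this map to the plane $x^2=y^2=0$ and count its possible $n$-jets at the origin in two ways.

- The derivative of the jet of $k\mathcal N$ with respect to $\kappa$, at $\kappa=0$, is $\phi\xi$ modulo $\mathfrak n$. Applying $\mu$ gives $\sum\kappa_{il}\mu_i(x^1+t_iy^1)^l$. These polynomials are linearly independent by the Vandermonde determinant. The set of jets therefore contains a manifold of dimension $(n+1)(n+2)/2$.
- The equation $X_1u=0$ expresses every derivative of $u$ in the plane in terms of $x^1$-derivatives. The jets of $u\mathcal N$ therefore lie in a holomorphic image of a manifold of dimension $(n+1)\dim\mathfrak d$.

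The two counts contradict each other when $n+2>2\dim\mathfrak d$. This proves the criterion.

## 4 Symmetry Reduction of hCS₆ to CS₄

> We turn to the upper left edge, and show that it can also be followed upwards.

Choose $\gamma_1,\gamma_2$ away from the poles and reduce along $X_1(\gamma_1)$ and $X_2(\gamma_2)$. These span a real plane in $\mathbb E^4$ when the two points are antipodal. Otherwise the reduction is understood on complexified space-time.

Invariant fields depend on $w^A=x^A+\gamma_Ay^A$, and on them

$$X_A=e_A\partial_A,\qquad e_A=\zeta-\gamma_A,\qquad\partial_A=\partial/\partial w^A.$$

As in [1,11], set $\hat A_0=\mathcal A_0$ and $\hat A_A=\mathcal A_A/e_A$. Every term of (2.2) then acquires the factor $e_1e_2$. Contracting $\mathrm{vol}_4$ with the two reduction vectors gives $dw^1\wedge dw^2$. The result is the component form of (1.1), with

$$\omega=\frac{(e_1P_1)(e_2P_2)}{Q}\,d\zeta.\tag{4.1}$$

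The component $\hat A_A$ is regular at infinity and may have poles at the zeroes of $e_AP_A$.

The defect algebra is still $\mathfrak d$. Let $\langle\,,\rangle_\omega$ and $\varpi_\omega$ be the forms (2.3) with $\omega$ in place of $\Phi\,d\zeta$. Each $e_A$ is invertible in $R$, so

$$E(Y_1,Y_2)=(e_1Y_1,e_2Y_2)$$

is an invertible map of $\mathfrak d\oplus\mathfrak d$. It commutes with $\mathrm{Ad}_h$ and obeys

$$\varpi(EY,EY')=\varpi_\omega(Y,Y').\tag{4.2}$$

The reduced boundary condition is $\hat{\mathbb L}=E^{-1}\mathbb L$. By (4.2), *this is a bijection between the Lagrangian boundary conditions of hCS₆ and those of CS₄.* The allowed meromorphic connections of CS₄ form the space $\hat{\mathbb B}=E^{-1}\mathbb B$, so the regular elements are the same in both theories.

### 4.1 Lifting an Arbitrary Twist Function

Conversely, start from any meromorphic $\omega$ on the sphere. Divide its zeroes, counted with multiplicity, into two non-empty sets at which $\hat A_1$ and $\hat A_2$ respectively may have poles. Let $\hat{\mathbb L}$ be any non-degenerate Lagrangian boundary condition.

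Pick one zero $\gamma_A$ from each set, and define

$$\Omega=\omega\wedge\frac{dv^1\wedge dv^2}{(\zeta-\gamma_1)(\zeta-\gamma_2)},\qquad\mathbb L=E\hat{\mathbb L}.\tag{4.3}$$

A form $\omega$ with $N$ poles has $N-2$ zeroes, so $\Omega$ is of the type (2.1). By the calculation above, this hCS₆ reduces to the given CS₄. If the CS₄ data are real and the $\gamma_A$ can be chosen real, then $E$ commutes with conjugation. In that case (3.3) is real in split signature, where $x^A$ and $y^A$ are real.

The relativistic $\mathcal E$-models of [9,10] have $\hat{\mathbb L}=\mathfrak k\oplus\mathfrak k$ for a Lagrangian subalgebra $\mathfrak k$. Their lift is

$$\operatorname{jet}\mathcal A_1\in(\zeta-\gamma_1)\mathfrak k,\qquad\operatorname{jet}\mathcal A_2\in(\zeta-\gamma_2)\mathfrak k.\tag{4.4}$$

This includes the models of [5] with any number of coupled Yang-Baxter and λ-factors.

It also includes the bi-Yang-Baxter model, whose $\omega$ has two zeroes and two pairs of simple poles. At a pair $\alpha,\tilde\alpha$, condition (4.4) reads

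$$(\mathcal R-1)\frac{\mathcal A_A(\alpha)}{\alpha-\gamma_A}=(\mathcal R+1)\frac{\mathcal A_A(\tilde\alpha)}{\tilde\alpha-\gamma_A},$$

where $\mathcal R$ is the Drinfeld-Jimbo operator, normalised to have eigenvalues $0,\pm1$. Here $\Omega$ has no zeroes, so the field equations of the IFT₄ are the ASDYM equations for $B$.

**Solvability.** Since the $e_A$ are invertible, the criterion (3.13) for (4.4) is $\mathrm{Tr}(\mathfrak k\,[\mathfrak k,\mathfrak k])=0$ in $R$. Suppose all poles are simple, apart from Dirichlet double poles, where this trace vanishes automatically. The condition must then hold for the projection of $\mathfrak k$ to each simple pole. By Cartan's criterion, it says that each projection is solvable. Hence *the lift is Lax-complete if and only if $\mathfrak k$ is solvable.*

Drinfeld-Jimbo boundary conditions lie in sums of Borel subalgebras. The corresponding Yang-Baxter and bi-Yang-Baxter lifts are therefore Lax-complete. For the λ-model, $\mathfrak k$ contains a diagonal copy of $\mathfrak g$, so its lift is not. The second connection of §3.3 is thus forced by the CS₄ data of that model.

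## 5 Symmetry Reduction of IFT₄ to IFT₂

> The lower right edge applies the same reduction to the action (3.3).

Let $h$ depend only on $w^1,w^2$, and set $\hat J_A=\partial_Ah\,h^{-1}$. Then

$$J=E\hat J,\qquad\Pi_h=E\,\hat\Pi_hE^{-1},$$

where $\hat\Pi_h$ projects onto $\hat{\mathbb B}$ with kernel $\mathrm{Ad}_h\hat{\mathbb L}$. We use (4.2) in the first term of (3.3), and absorb $e_1e_2$ into the pairing in the second. This gives

$$S_{\mathrm{IFT}_2}[h]=\int dw^1\wedge dw^2\Big(\varpi_\omega(\hat J,\hat\Pi_h\hat J)-\int_0^1d\rho\,\langle J_\rho,[\hat J_1,\hat J_2]\rangle_\omega\Big).\tag{5.1}$$

For $\hat{\mathbb L}=\mathfrak k\oplus\mathfrak k$ this is the $\mathcal E$-model action of [10], up to conventions. The Lax operators reduce as

$$X_A+B_A=e_A(\partial_A+\mathcal L_A),\qquad\mathcal L=-\hat\Pi_h\hat J.\tag{5.2}$$

## 6 Localisation of CS₄ to IFT₂

> The lower left edge closes the diamond.

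Write $\hat A=\hat h^{-1}\mathcal L\hat h+\hat h^{-1}d\hat h$, where $\mathcal L$ has no $d\bar\zeta$ component. The equations of motion of $\hat A_1$ and $\hat A_2$ give $\mathcal L\in\hat{\mathbb B}$. The boundary condition is $\mathcal L+\hat J\in\mathrm{Ad}_h\hat{\mathbb L}$, so $\mathcal L$ is the connection (5.2).

The residue formula, now applied with $\omega$, gives as in (3.4)

$$\delta S_{\mathrm{CS}_4}=2\int dw^1\wedge dw^2\,\big\langle\eta,\ \partial_1\mathcal L_2-\partial_2\mathcal L_1+[\mathcal L_1,\mathcal L_2]\big\rangle_\omega.\tag{6.1}$$

The variation of (3.3) used only an invariant form, two transverse Lagrangian subspaces and two commuting derivations. Repeating it with $\langle\,,\rangle_\omega$, $\hat{\mathbb B}$, $\hat{\mathbb L}$ and $\partial_A$ shows that (6.1) is also the variation of (5.1). *The diamond therefore commutes, for both the actions and the Lax pairs.*

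The curvature in (6.1) is $F[B]/(e_1e_2)$. By §3.1, the field equations of the IFT₂ are equivalent to flatness of $\mathcal L(\zeta)$ for all $\zeta$. Its solutions are exactly the invariant solutions of the IFT₄.

### 6.1 Chaos at Fixed Lax Connection

We now show how little this equivalence restricts the dynamics when $\hat{\mathbb L}$ is not given by a subalgebra.

**Universality.** *Let $W$ be a polynomial vector field tangent to the unit sphere $S^d$. There is a real model (5.1), with target $SO(n+1)\times SO(n+1)$ for some $n$ and positive-definite metric, with the following property. Its phase space on the cylinder contains a compact invariant manifold on which $\mathcal L$ vanishes identically, and on which time evolution projects onto the flow of $W$.*

**The models.** Take $\mathfrak g=\mathfrak{so}(n+1)$ in its compact real form, with $\mathrm{Tr}$ positive definite. Let

$$\omega\propto\frac{\zeta^2-1}{\zeta^2(\zeta^2-\alpha^2)}\,d\zeta,\qquad\alpha>1,\qquad\gamma_1=-1,\quad\gamma_2=1,$$

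normalised to have residues $\pm1$ at $\pm\alpha$. Its lift is the 3-form of (3.7). For a symmetric operator $\Lambda$ on $\mathfrak g$ with $\|\Lambda\|<1$, impose the Lagrangian conditions

$$\hat A_A(0)=0,\qquad\hat A_1(-\alpha)=\Lambda\hat A_1(\alpha),\qquad\hat A_2(\alpha)=\Lambda\hat A_2(-\alpha).\tag{6.2}$$

Two-field λ-models with matrix couplings of this kind go back to [4].

Fix $h=1$ at the double pole. Then $\mathcal L_A\propto\zeta/(\zeta-\gamma_A)$, and we may work in $\mathfrak g\oplus\mathfrak g$ with the form $\mathrm{Tr}\oplus(-\mathrm{Tr})$. With $\lambda=(\alpha-1)/(\alpha+1)$, the relevant subspaces are

$$\hat{\mathfrak l}_1=\{(\xi,\Lambda\xi)\},\quad\hat{\mathbb B}_1=\{(\lambda\xi,\xi)\},\quad\hat{\mathfrak l}_2=\{(\Lambda\xi,\xi)\},\quad\hat{\mathbb B}_2=\{(\xi,\lambda\xi)\}.$$

For each $A$, the spaces $\mathrm{Ad}_h\hat{\mathfrak l}_A$ and $\hat{\mathbb B}_A$ are definite of opposite sign. Every real $h$ is therefore regular.

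The two blocks of $\hat\Pi_h$ obey $\hat\Pi_2^T=1-\hat\Pi_1$, so the kinetic term is $\langle(1-2\hat\Pi_1)\hat J_1,\hat J_2\rangle_\omega$. Decompose a tangent vector as $\chi+b$, with $\chi\in\mathrm{Ad}_h\hat{\mathfrak l}_1$ and $b\in\hat{\mathbb B}_1$. Its squared length is $\langle\chi,\chi\rangle_\omega-\langle b,b\rangle_\omega$, so the target metric is positive definite.

**Solutions with $\mathcal L=0$.** Let $\tau=w^1+w^2$ and $\theta=w^1-w^2$ be time and space. For a function $\xi(\tau)$, consider the current

$$\hat C_1=(\xi,\Lambda\xi),\qquad\hat C_2=(\Lambda\xi,\xi),$$

which lies in $\hat{\mathbb L}$. Both components of its flatness equation read $(1-\Lambda)\dot\xi=[\xi,\Lambda\xi]$. With $m=(1-\Lambda)\xi$ and $I=(1-\Lambda)^{-1}$, this is the Euler-Arnold equation

$$\dot m=[m,Im].\tag{6.3}$$

Given a solution, integrate $h^{-1}dh=\hat C$. Since $\hat C_\theta=\tfrac12(m,-m)$, we obtain

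$$h(\tau,\theta)=h(\tau,0)\,\big(e^{\theta m(\tau)/2},\,e^{-\theta m(\tau)/2}\big).\tag{6.4}$$

For this field $\hat J\in\mathrm{Ad}_h\hat{\mathbb L}$. Hence $\mathcal L=0$, and $h$ solves the field equations.

**Embedding the flow.** We follow the idea of [20,21]. For $z\in S^d$ define the antisymmetric matrix $Z(z)=W(z)z^T-zW(z)^T$, so that $Z(z)z=W(z)$. Choose $l\ge2$ no smaller than the degree of $Z$, and set

$$m(z)=\frac2{\sqrt{l+1}}\big(1,z,z^{\otimes2},\dots,z^{\otimes l}\big)\in\bigoplus_{i=0}^l(\mathbb R^{d+1})^{\otimes i}=:\mathbb R^n.$$

This embeds $S^d$ in the sphere $|m|=2$. Let $\pi:\mathfrak{so}(d+1)\to\mathfrak{so}(n)$ be the tensor representation. The entries of $Z(z)$ are linear functions of $m(z)$, so there is a linear map $T:\mathbb R^n\to\mathfrak{so}(n)$ with $T(m(z))=\pi(Z(z))$. Along the flow $\dot z=W(z)$, the Leibniz rule gives

$$\dot m=T(m)\,m.\tag{6.5}$$

Now use the orthogonal decomposition $\mathfrak{so}(n+1)=\mathfrak{so}(n)\oplus\mathbb R^n$, in which $[\chi,m]=\chi m$ for $\chi\in\mathfrak{so}(n)$ and $m\in\mathbb R^n$. Extend $T$ by zero on $\mathfrak{so}(n)$ and take

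$$I=\nu-T-T^T,\qquad\nu>1+\|T+T^T\|.$$

Then $I>1$, so $\Lambda=1-I^{-1}$ is symmetric with $\|\Lambda\|<1$. For $m\in\mathbb R^n$ we have $T^Tm=0$, and hence

$$[m,Im]=[T(m),m]=T(m)\,m.$$

Every solution of (6.5) thus solves (6.3).

Because $m\in\mathbb R^n$ has length 2, $e^{\pi m}=1$. The fields (6.4) are therefore $2\pi$-periodic in $\theta$. Their Cauchy data are parametrised by $h(0,0)$ and $z(0)\in S^d$, and they form the required compact invariant manifold.

**Chaos.** Take a smooth flow on $S^3$ containing a suspended horseshoe. Polynomial tangent fields are $C^1$-dense, by polynomial approximation followed by the projection $W\mapsto W-(W\cdot z)z$. Horseshoes persist under $C^1$-small perturbations [22]. Some polynomial $W$ therefore has positive topological entropy. Entropy cannot increase on passing to a factor, so the corresponding sigma model has positive entropy on our invariant manifold. Every charge built from $\mathcal L$ is constant on that whole manifold.

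## 7 Discussion and Outlook

We have extended the diamond of [1] to every rational twist function with defects of both chiralities and every non-degenerate linear boundary condition. The boundary conditions of hCS₆ and CS₄ are in bijection, and the single action (3.3) describes all the resulting 4d theories.

The factorisation (3.8) shows that these theories contain two systems. The form $\Omega$ determines the Lax equation, while the boundary condition determines a second flatness equation. The second system consists of symmetries when (3.13) holds. It is another copy of ASDYM for λ-type conditions, and it can be chaotic in general. Rewriting the field equations as ASDYM, or as a flat Lax connection, therefore controls only the first system.

Several questions remain. We have not classified the boundary conditions whose second system has a Lax pair of its own. The results of §3.2–3.4 are local and analytic, and global solutions will be subject to conditions matching the two currents. Boundary conditions that contain derivatives, or relate different space-time points, lie outside our criterion and might give a lift of the λ-model without a second connection. We have also not treated equivariant constructions of coset models, spectral curves of higher genus, or quantisation.

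## A Conventions

The Euclidean slice is $y^1=-\bar x^2$, $y^2=\bar x^1$, and $\mathrm{vol}_4=dx^1\wedge dx^2\wedge dy^1\wedge dy^2$. Modulo $(1,0)$-forms, which drop out of (1.2),

$$\mathcal A=\mathcal A_0\,d\bar\zeta-\mathcal A_1\,dy^1-\mathcal A_2\,dy^2.$$

Substituting this and integrating by parts along $X_A$ gives (2.2). Derivatives are taken away from the zeroes of $P_1P_2$, across which the integrand extends smoothly.

The integral over $\mathbb{CP}^1$ is defined by removing a disc of radius $\epsilon$ about each pole and letting $\epsilon\to0$. If $P_1P_2f$ is smooth and $\zeta^{-2}f$ is smooth at infinity, then

$$\frac1{2\pi i}\int\Phi\,\partial_0f\;d\zeta\wedge d\bar\zeta=\sum_{Q=0}\operatorname{Res}\,\Phi\,(\operatorname{jet}f)\,d\zeta.\tag{A.1}$$

Indeed, Stokes' theorem turns the left side into integrals of $\Phi f\,d\zeta$ around the small circles. Infinity does not contribute, since $\Phi f=O(\zeta^{-2})$. Near a pole $\alpha$, the Taylor terms of $f$ containing $\bar\zeta-\bar\alpha$ contribute either zero or a positive power of $\epsilon$. The remaining terms give the residue.

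## B Integrating Flat Currents

We prove the lemma of §3.2. The equation $k^{-1}X_Ak=Y_A$ can be written as

$$k^{-1}\partial_{y^A}k=\zeta\,k^{-1}\partial_{x^A}k-Y_A.$$

Since $\zeta\mathfrak s\subset\mathfrak s$, this is an equation for a field in the subgroup with Lie algebra $\mathfrak s$. In local coordinates on that subgroup it has Cauchy-Kovalevskaya form in $y^A$.

First solve the $A=1$ equation on the hyperplane $y^2=0$, with the given data at $y^1=0$. Use the result as initial data for the $A=2$ equation. Both steps have unique holomorphic solutions, so it remains to check the $A=1$ equation away from $y^2=0$.

Let $\Delta=k^{-1}X_1k-Y_1$. The pair $k^{-1}Xk=(Y_1+\Delta,Y_2)$ is flat identically, and $Y$ is flat by assumption. Subtracting the two equations gives

$$X_2\Delta+[Y_2,\Delta]=0.$$

This is a linear Cauchy-Kovalevskaya system in $y^2$, and $\Delta$ vanishes at $y^2=0$. Hence $\Delta=0$.

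## References

[1] L. T. Cole, R. A. Cullinan, B. Hoare, J. Liniado, D. C. Thompson, *Integrable deformations from twistor space*, arXiv:2311.17551.

[2] C. Klimčík, *On integrability of the Yang-Baxter σ-model*, arXiv:0802.3518; *Integrability of the bi-Yang-Baxter σ-model*, arXiv:1402.2105.

[3] K. Sfetsos, *Integrable interpolations: from exact CFTs to non-Abelian T-duals*, arXiv:1312.4560.

[4] G. Georgiou, K. Sfetsos, *A new class of integrable deformations of CFTs*, arXiv:1612.05012; *Integrable flows between exact CFTs*, arXiv:1707.05149.

[5] C. Bassi, S. Lacroix, *Integrable deformations of coupled σ-models*, arXiv:1912.06157.

[6] K. Costello, M. Yamazaki, *Gauge theory and integrability, III*, arXiv:1908.02289.

[7] F. Delduc, S. Lacroix, M. Magro, B. Vicedo, *A unifying 2d action for integrable σ-models from 4d Chern-Simons theory*, arXiv:1909.13824.

[8] M. Benini, A. Schenkel, B. Vicedo, *Homotopical analysis of 4d Chern-Simons theory and integrable field theories*, arXiv:2008.01829.

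[9] S. Lacroix, B. Vicedo, *Integrable E-models, 4d Chern-Simons theory and affine Gaudin models. I*, arXiv:2011.13809.

[10] J. Liniado, B. Vicedo, *Integrable degenerate E-models from 4d Chern-Simons theory*, arXiv:2301.09583.

[11] R. Bittleston, D. Skinner, *Twistors, the ASD Yang-Mills equations, and 4d Chern-Simons theory*, arXiv:2011.04638.

[12] R. F. Penna, *Twistor actions for integrable systems*, arXiv:2011.05831.

[13] Y.-J. He, J. Tian, B. Chen, *Deformed integrable models from holomorphic Chern-Simons theory*, arXiv:2105.06826.

[14] M. Ashwinkumar, J. Pal, *The Yang-Baxter sigma model from twistor space*, arXiv:2602.11288.

[15] L. T. Cole, R. A. Cullinan, B. Hoare, J. Liniado, D. C. Thompson, *Gauging the diamond: integrable coset models from twistor space*, arXiv:2407.09479.

[16] D. Chatzis, J. Marley, D. C. Thompson, *From diamond gaugings to dualisations*, arXiv:2512.17751.

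[17] D. Chatzis, R. A. Cullinan, J. Stedman, D. C. Thompson, *Integrable structures from holomorphic Chern-Simons*, arXiv:2612.31189.

[18] C. Klimčík, P. Ševera, *Dual non-Abelian duality and the Drinfeld double*, arXiv:hep-th/9502122; P. Ševera, *Poisson-Lie T-duality as a boundary phenomenon of Chern-Simons theory*, arXiv:1602.05126.

[19] G. Georgiou, K. Sfetsos, K. Siampos, *Double and cyclic λ-deformations and their canonical equivalents*, arXiv:1704.07834.

[20] T. Tao, *On the universality of the incompressible Euler equation on compact manifolds*, arXiv:1707.07807.

[21] F. Torres de Lizaur, *Chaos in the incompressible Euler equation on manifolds of high dimension*, Invent. Math. 228 (2022).

[22] A. Katok, B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press (1995).
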